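\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FT}{\mathcal{F}}

\begin{document}

\title{Bounds on the Segal-Bargmann transform by a shift of contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall found a growth bound satisfied by the Segal-Bargmann transform of every
function in a Gaussian $L^{p}$ space, and a nearly matching integrability
condition that forces an entire function to be such a transform. This note
gives a short proof, based on the mean value property and Fourier inversion.
The value of the inverse transform at $u$ is written as an integral over a
vertical plane, and the plane is moved to $\operatorname{Re}z=(1-1/p)u$. No
isometry theorem, Hermite expansion or reproducing kernel is needed. The same
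argument gives Hall's refinements for $p\leq2$ and $p\geq2$, and his
description of the image of the $L^{p}$ Schwartz space.
\end{abstract}

\maketitle

\section{Introduction}

For $z\in\C^{d}$ write $z=x+iy$ and $z^{2}=z_{1}^{2}+\cdots+z_{d}^{2}$. Let
$\rho$ be the measure $(2\pi)^{-d/2}e^{-u^{2}/2}\,du$ on $\R^{d}$. Throughout,
$1<p<\infty$ and $q=p/(p-1)$. The \textbf{Segal-Bargmann transform} of
$f\in L^{p}(\R^{d},\rho)$ is
\begin{equation}
Sf(z)=(2\pi)^{-d/2}\int_{\R^{d}}e^{-(z-u)^{2}/2}f(u)\,du,\qquad z\in\C^{d}.
\label{sdef}
\end{equation}
For $|z|\leq R$ the integrand is dominated by a multiple of
$e^{R|u|}|f(u)|e^{-u^{2}/2}$, which is integrable by H\"{o}lder's inequality.
Thus $Sf$ is entire.

When $p=2$, the image of $S$ is classical: it consists of the entire functions
that are square-integrable against $e^{-|z|^{2}}$ (see \cite{B1}). For general
$p$, Hall \cite{H2} showed that an entire function $F$ should be measured by
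\[
W_{F}(x,y)=|F(x+iy)|\exp\left(-\frac{y^{2}}{2}-\frac{x^{2}}{2(p-1)}\right).
\]
His main result is the pair of implications
\begin{equation}
W_{F}\in L^{1}(\R^{2d})\quad\Longrightarrow\quad
F\in S\bigl(L^{p}(\R^{d},\rho)\bigr)\quad\Longrightarrow\quad
W_{F}\in C_{0}(\R^{2d}).
\label{main}
\end{equation}
The purpose of this note is to give a simpler proof of (\ref{main}) and of its
refinements, that is, of Theorems 2--7 of \cite{H2}. These are stated in
Section 2 and proved in Section 3. (Theorems 8 and 9 of \cite{H2} are
translations of Nelson's hypercontractivity theorem. They are independent of
the others, and I do not revisit them.)

The work lies in the first implication, where $f$ has to be constructed from
$F$. Since (\ref{sdef}) is a two-sided Laplace transform up to Gaussian factors,
the natural candidate is
\begin{equation}
f(u)=(2\pi)^{-d/2}\int_{\R^{d}}e^{(x+iy-u)^{2}/2}F(x+iy)\,dy.
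\label{inverse}
\end{equation}
Because $F$ is holomorphic, this integral turns out not to depend on $x$.
Taking absolute values and completing the square, we find that for all $u$ and
$x$,
\[
|f(u)|\,e^{-u^{2}/(2p)}\;e^{-(u-qx)^{2}/(2q)}\leq\int_{\R^{d}}W_{F}(x,y)\,dy.
\]
Setting $x=u/q$ shows that $f(u)e^{-u^{2}/(2p)}$ is integrable, and integrating
over $x$ shows that it is bounded. Hence $f\in L^{p}(\R^{d},\rho)$. Setting
$x=0$ in (\ref{inverse}) and inverting the Fourier transform gives $Sf=F$. Apart
from the independence of $x$, which takes one paragraph, this is the whole
proof.

The earlier proofs that I know of rest on a theory of weighted spaces of entire
functions. Hall starts from the theorem of \cite{DH,H1} that $S$ is unitary
between two Gaussian $L^{2}$ spaces depending on $p$. He computes and estimates
the adjoint, and then uses dilations and pointwise bounds to show that the
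adjoint still inverts $S$ on the spaces of interest. Alternatively, one can
combine the bijection between modulation spaces and Fock spaces \cite{FGW,ST}
with embedding theorems for the former. Here the one-paragraph Lemma
\ref{shift.lem} takes the place of that theory. Neither the formula
(\ref{inverse}) nor the idea of moving a contour is new; Section 4 describes
their sources. What this note adds is the observation that they give Hall's
theorems directly.

\section{Statement of results}

\subsection{The transform of $L^{p}$ functions}

The necessary condition is \cite[Thm.~2]{H2}.

\begin{theorem}
\label{nec.thm}If $f\in L^{p}(\R^{d},\rho)$, then
$W_{Sf}\leq\|f\|_{L^{p}(\R^{d},\rho)}$ everywhere, and $W_{Sf}(x,y)\to0$ as
$|x|+|y|\to\infty$.
\end{theorem}

For the sufficient condition, put
\[
A_{F}(x)=\int_{\R^{d}}W_{F}(x,y)\,dy.
\]

\begin{theorem}
\label{suff.thm}Let $F$ be entire, with $A_{F}\in L^{s}(\R^{d},dx)$ for some
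$s\in[1,p]$. Then $F=Sf$ for exactly one $f\in L^{p}(\R^{d},\rho)$. This $f$ is
given by (\ref{inverse}), with any $x\in\R^{d}$.
\end{theorem}

The case $s=1$ is \cite[Thm.~3]{H2}, the first implication in (\ref{main}). The
case $s=p$ is \cite[Thm.~6]{H2}. On either side of $p=2$, one of the two
implications can be sharpened \cite[Thms.~4 and 5]{H2}.

\begin{theorem}
\label{small.thm}If $p\leq2$ and $f\in L^{p}(\R^{d},\rho)$, then
$W_{Sf}\in L^{q}(\R^{2d})$.
\end{theorem}

\begin{theorem}
\label{large.thm}If $p\geq2$ and $F$ is entire with
$W_{F}\in L^{q}(\R^{2d})$, then $F=Sf$ for exactly one
$f\in L^{p}(\R^{d},\rho)$.
\end{theorem}

\subsection{The transform of the $L^{p}$ Schwartz space}

For rapid decay, the gap between necessity and sufficiency closes. The following
is \cite[Thm.~7]{H2}; the case $p=2$ goes back to Bargmann \cite{B2}.

\begin{theorem}
\label{schwartz.thm}An entire function $F$ has either both or neither of these
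properties.

\begin{enumerate}
\item The function $(1+|x|)^{n}(1+|y|)^{n}W_{F}(x,y)$ is bounded for every
$n\in\mathbb{N}$.

\item $F=Sf$ for a smooth $f$ such that
$u^{\alpha}\partial^{\beta}f\in L^{p}(\R^{d},\rho)$ for all multi-indices
$\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}

\section{Proofs}

From now on, $L^{r}$ and $\|\cdot\|_{r}$ refer to Lebesgue measure on $\R^{d}$.
The Fourier transform is
\[
\FT h(y)=(2\pi)^{-d/2}\int_{\R^{d}}e^{iu\cdot y}h(u)\,du.
\]
It is a bijection of the Schwartz space and of the tempered distributions, and
$\FT^{-1}$ has the conjugate kernel. For Theorems \ref{small.thm} and
\ref{large.thm} we also need the Hausdorff-Young inequality
\cite[Ch.~V]{SW}: if $1<r\leq2$, then $\FT$ and $\FT^{-1}$ map $L^{r}$ into
$L^{r/(r-1)}$ with norm at most $1$. For Theorem \ref{schwartz.thm} we need the
Sobolev embedding theorem, in the form that a smooth function is bounded if it
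and all its derivatives lie in $L^{p}$.

\subsection{The transform of $L^{p}$ functions}

Given $f$ on $\R^{d}$ and $F$ on $\C^{d}$, we always write
\begin{gather*}
g(u)=f(u)\,e^{-u^{2}/(2p)},\qquad\phi_{x}(u)=e^{-(u-qx)^{2}/(2q)},\\
F_{x}(y)=F(x+iy)\exp\left(ix\cdot y-\frac{y^{2}}{2}-\frac{x^{2}}{2(p-1)}\right).
\end{gather*}
Then $\|g\|_{p}=(2\pi)^{d/(2p)}\|f\|_{L^{p}(\R^{d},\rho)}$ and
$|F_{x}(y)|=W_{F}(x,y)$. The basic computation is
\[
\frac{(x-u)^{2}}{2}+\frac{x^{2}}{2(p-1)}=\frac{u^{2}}{2p}+\frac{(u-qx)^{2}}{2q},
\]
where both sides equal $u^{2}/2-u\cdot x+qx^{2}/2$. It gives
\begin{equation}
e^{-(z-u)^{2}/2}\exp\left(ix\cdot y-\frac{y^{2}}{2}-\frac{x^{2}}{2(p-1)}\right)
=e^{iu\cdot y}\,e^{-u^{2}/(2p)}\,\phi_{x}(u).
\label{kernel}
\end{equation}
For $f\in L^{p}(\R^{d},\rho)$, the definition (\ref{sdef}) therefore reads
\begin{equation}
(Sf)_{x}=\FT(g\phi_{x}).
\label{forward}
\end{equation}
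In particular $S$ is injective, which settles uniqueness in Theorems
\ref{suff.thm} and \ref{large.thm}.

\begin{proof}[Proof of Theorem \ref{nec.thm}]
Since $\|\phi_{x}\|_{q}=(2\pi)^{d/(2q)}$, H\"{o}lder's inequality and
(\ref{forward}) give
\[
W_{Sf}(x,y)\leq(2\pi)^{-d/2}\|g\|_{p}\|\phi_{x}\|_{q}=\|f\|_{L^{p}(\R^{d},\rho)}.
\]
If $g$ is a Schwartz function, then $g(u)\phi_{x}(u)$ is a Schwartz function of
$(u,u-qx)$, and hence of $(x,u)$. Its partial Fourier transform $(Sf)_{x}(y)$ is
then a Schwartz function of $(x,y)$, so $W_{Sf}$ decays faster than any power.
Such $g$ are dense in $L^{p}$. By the bound just proved, every $W_{Sf}$ is thus
a uniform limit of functions vanishing at infinity.
\end{proof}

For the converse, recall that an entire function is determined by its values on
one plane $x+i\R^{d}$, since its Taylor coefficients at $x$ can be computed by
differentiating along that plane.

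\begin{lemma}
\label{shift.lem}Let $F$ be entire, with $A_{F}$ locally integrable. Then the
integral (\ref{inverse}) converges absolutely for all $u,x\in\R^{d}$ and does
not depend on $x$. For the function $f$ so defined,
\begin{equation}
g\phi_{x}=\FT^{-1}F_{x}\qquad\text{for every }x\in\R^{d}.
\label{backward}
\end{equation}
\end{lemma}

\begin{proof}
Fix $u$ and let $H(z)=e^{(z-u)^{2}/2}F(z)$. By (\ref{kernel}),
\begin{equation}
H(x+iy)\,e^{-u^{2}/(2p)}\phi_{x}(u)=e^{-iu\cdot y}F_{x}(y),
\label{integrand}
\end{equation}
so $H$ is integrable over each strip $\{x+iy:|x|\leq R\}$. For $w\in\C^{d}$ with
$|w|\leq R-1$, the mean value property on the unit ball about $w+iy$ gives
\[
|H(w+iy)|\leq C_{d}\int_{\zeta\in\C^{d},\ |\zeta|\leq R}|H(\zeta+iy)|\,d\zeta,
\]
where $d\zeta$ is Lebesgue measure. The right side does not involve $w$. By
Tonelli's theorem, its integral in $y$ is at most a constant times the integral
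of $|H|$ over the strip, and so is finite. Hence
$I(w)=\int_{\R^{d}}H(w+iy)\,dy$ converges absolutely and defines an entire
function. By translation invariance of $dy$, this function is constant on
$i\R^{d}$, so it is constant. Integrating (\ref{integrand}) in $y$ gives
(\ref{backward}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff.thm}]
Define $f$ by Lemma \ref{shift.lem}. By (\ref{backward}), $g$ is continuous and
\[
|g(u)|\,\phi_{x}(u)\leq A_{F}(x)\qquad\text{for all }u,x\in\R^{d}.
\]
The choice $x=u/q$ gives $|g(u)|\leq A_{F}(u/q)$, so $g\in L^{s}$. Taking
instead the $L^{s}$ norm in $x$ shows that $g$ is bounded, because the norm of
$x\mapsto\phi_{x}(u)$ is a positive number independent of $u$. As $s\leq p$, we
get $g\in L^{p}$, that is, $f\in L^{p}(\R^{d},\rho)$. Fourier inversion in
(\ref{backward}) gives $F_{0}=\FT(g\phi_{0})$, which is $(Sf)_{0}$ by
(\ref{forward}). So $F=Sf$ on $i\R^{d}$, and therefore on $\C^{d}$.
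\end{proof}

This completes the proof of the main result (\ref{main}). The two refinements
come from applying the Hausdorff-Young inequality to (\ref{forward}) and
(\ref{backward}).

\begin{proof}[Proof of Theorem \ref{small.thm}]
Let $B(x)=\|g\phi_{x}\|_{p}$. Then $B$ is bounded by $\|g\|_{p}$, and
$B\in L^{p}$ by Tonelli's theorem. Since $q\geq p$, it follows that
$B\in L^{q}$. By (\ref{forward}) and Hausdorff-Young,
\[
\iint W_{Sf}^{q}\,dy\,dx=\int\|(Sf)_{x}\|_{q}^{q}\,dx
\leq\int B(x)^{q}\,dx<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{large.thm}]
Here $q\leq2\leq p$ and $\int\|F_{x}\|_{q}^{q}\,dx<\infty$, so the set
$E=\{x:F_{x}\in L^{q}\}$ has full measure. For $0<\varepsilon\leq1$ let
$F^{\varepsilon}(z)=e^{\varepsilon z^{2}}F(z)$. H\"{o}lder's inequality gives
$A_{F^{\varepsilon}}(x)\leq C_{\varepsilon}e^{\varepsilon x^{2}}\|F_{x}\|_{q}$,
which is locally integrable. By Lemma \ref{shift.lem}, the function
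$\phi_{x}^{-1}\FT^{-1}F_{x}^{\varepsilon}$ does not depend on $x$.

For $x\in E$, dominated convergence shows that $F_{x}^{\varepsilon}\to F_{x}$ in
$L^{q}$ as $\varepsilon\to0$. By Hausdorff-Young,
$\phi_{x}^{-1}\FT^{-1}F_{x}^{\varepsilon}$ then converges in
$L_{\mathrm{loc}}^{p}$ to $\phi_{x}^{-1}\FT^{-1}F_{x}$. The limit, which we call
$g$, is thus the same for all $x\in E$, and
\[
g\phi_{x}=\FT^{-1}F_{x},\qquad\|g\phi_{x}\|_{p}\leq\|F_{x}\|_{q}\qquad(x\in E).
\]
The positive number $\kappa=\int\phi_{x}(u)^{q}\,dx$ is independent of $u$, so
Minkowski's integral inequality in $L^{p/q}$ gives
\[
\kappa\|g\|_{p}^{q}=\left\|\int|g\phi_{x}|^{q}\,dx\right\|_{p/q}
\leq\int\|g\phi_{x}\|_{p}^{q}\,dx\leq\int\|F_{x}\|_{q}^{q}\,dx<\infty.
\]
Hence $f(u)=g(u)e^{u^{2}/(2p)}$ belongs to $L^{p}(\R^{d},\rho)$. Fix $x\in E$.
Then $F_{x}=\FT(g\phi_{x})=(Sf)_{x}$ as tempered distributions, and so pointwise
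by continuity. Thus $F=Sf$ on $x+i\R^{d}$, and therefore on $\C^{d}$.
\end{proof}

\subsection{The transform of the $L^{p}$ Schwartz space}

Since $x$ is a free parameter in (\ref{backward}), we may differentiate first
and choose $x$ afterwards.

\begin{proof}[Proof of Theorem \ref{schwartz.thm}]
By the Leibniz rule, for smooth $f$ the functions
$e^{-u^{2}/(2p)}u^{\alpha}\partial^{\beta}f$ have the same linear span as the
functions $u^{\alpha}\partial^{\beta}g$. So the requirement on $f$ in Property 2
says that every $u^{\alpha}\partial^{\beta}g$ lies in $L^{p}$. By Sobolev
embedding, this holds exactly when $g$ is a Schwartz function. In that case
Property 1 was obtained in the proof of Theorem \ref{nec.thm}.

Conversely, assume Property 1. Theorem \ref{suff.thm} gives $F=Sf$, and by
(\ref{backward}),
\[
g(u)=(2\pi)^{-d/2}\int_{\R^{d}}e^{(u-qx)^{2}/(2q)-iu\cdot y}F_{x}(y)\,dy
\]
for each fixed $x$. Since $F_{x}$ decays rapidly, $g$ is smooth and we may apply
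$\partial^{\beta}$ under the integral sign. This multiplies the integrand by a
polynomial $P_{\beta}(u-qx,y)$, whose coefficients depend only on $\beta$ and
$q$. Now set $x=u/q$ to get
\[
|\partial^{\beta}g(u)|\leq\int_{\R^{d}}|P_{\beta}(0,y)|\,W_{F}(u/q,y)\,dy.
\]
By Property 1, the right side is $O((1+|u|)^{-n})$ for every $n$. So $g$ is a
Schwartz function.
\end{proof}

\section{A guide to the related methods}

\subsection{Integrals over vertical planes}

In one variable, (\ref{inverse}) is the classical complex inversion formula for
the Weierstrass transform; see \cite[Ch.~VIII]{HW}. With $x=u$ it becomes
\[
f(u)=(2\pi)^{-d/2}\int_{\R^{d}}F(u+iy)\,e^{-y^{2}/2}\,dy,
\]
which Hall discusses in \cite[Sect.~2.2]{H3}. (The $L^{p}$ results in that
survey, which concern Lebesgue measure, are again derived from the adjoint.) For
our problem the choice $x=u$ would lose the factor
$1/\phi_{u}(u)=e^{u^{2}/(2p(p-1))}$, while $x=u/q$ loses nothing. Letting the
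contour depend on the point of evaluation is the familiar device from the proof
of the Paley-Wiener theorem. Lemma \ref{shift.lem}, including its use of mean
values, is an elementary relative of the Laplace representation theorems on
tubes and strips; compare \cite[Ch.~III]{SW} and \cite{Har}.

\subsection{Hall's inversion formula}

Suppose that $W_{F}$ is integrable. If we multiply (\ref{backward}) by
$\phi_{x}$, integrate over $x$, and use the complex conjugate of (\ref{kernel}),
we obtain
\[
f(u)=C_{p,d}\,e^{u^{2}/p}\int_{\C^{d}}e^{-(\bar{z}-u)^{2}/2}F(z)\,
e^{-x^{2}/(p-1)}e^{-y^{2}}\,dx\,dy.
\]
This is the formula that \cite{H2} derives from unitarity. It is thus a Gaussian
average of the integrals (\ref{inverse}), centered at $x=u/q$. Before averaging,
the identity $Sf=F$ is just Fourier inversion, and this accounts for most of the
simplification. Three steps above are taken over from \cite{H2}: the passage
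from $f$ to $g$ that leads to (\ref{forward}), the use of H\"{o}lder's
inequality in Theorem \ref{nec.thm}, and the use of Sobolev embedding in Theorem
\ref{schwartz.thm}.

\subsection{Windowed Fourier transforms}

Formula (\ref{forward}) identifies $W_{Sf}$ with the modulus of a windowed
Fourier transform of $g$. Once $F$ is known to be such a transform of some
distribution, the norm estimates in Section 2.1 become known inclusions between
$L^{p}$ and modulation or Wiener amalgam spaces; see \cite{GWYZ} for sharp
results. The remaining issue is surjectivity onto the entire functions. Signahl
and Toft \cite{ST} prove it, for a much wider class of norms than ours, by means
of Hermite expansions, the harmonic oscillator and a mean value argument. It can
also be approached through the reproducing formula for Fock spaces, for which
see \cite{Z}. Two smaller ideas used above also come from time-frequency
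analysis. The Hausdorff-Young inequality is applied for each position of the
window by Lieb \cite{L}, and the partial Fourier transform argument for Schwartz
functions can be found in \cite[Sect.~11.2]{G}.

\end{document}
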